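# Multicast Routing with Logarithmic Dependence on Link Asymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract:**

We study minimum cost multicast routing, the directed Steiner tree problem, in networks where the two directions of a link differ in cost by at most a factor $\beta$. Earlier guarantees that are independent of the number of receivers are linear in $\beta$. We give a deterministic algorithm with approximation ratio $O(\log\beta)$. Its running time is $2^{2^{O(\beta)}}$ times a fixed polynomial in the input length. Neither dependence can be improved in kind. A ratio of $\ln\beta-O(\ln\ln\beta)$ is NP-hard to reach, and even a ratio of $\beta^\delta$, for some $\delta>0$, needs doubly exponential time unless 3-SAT can be solved in time $2^{n^{o(1)}}$. The method extends to *multiple multicast*, with bounds on both the total cost and the arc loads.

## 1 Introduction

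A multicast request is served by a directed tree from a sender to $B$ receivers. Häkkinen, Lagerholm, Peterson and Söderberg [1] treated this problem, and its version with several requests and arc capacities, in networks whose links are bidirectional but asymmetric. Their Potts mean field algorithms build on the Bellman-Ford (**BF**) recursion. They performed well on random instances, but come with no bound on the cost of the result. Here we determine, up to a constant factor, how well a single multicast can be approximated in such networks.

For arbitrary directed networks, the best known ratios are $O(B^\epsilon)$ in polynomial time [2] and $O(\log^2B/\log\log B)$ in quasi-polynomial time [3, 4]. Recent work excludes polylogarithmic ratios in polynomial time under standard hypotheses [5, 6, 7]. For symmetric networks the ratio $\ln4+\epsilon$ is attainable [8].

The asymmetry $\beta$ interpolates between these cases. Ramanathan [9] obtained the ratio $O(\beta)$, and applying [8] to the larger cost of each link gives $(\ln4+\epsilon)\beta$. For online algorithms an essentially linear dependence on $\beta$ is unavoidable [10]. The recent dynamic algorithms of [11] also lose a factor $1+\beta$, except in the special case where all distances lie in $[1,\beta]$. We know of no earlier bound for general networks of asymmetry $\beta$ that is sublinear in $\beta$ and independent of $B$.

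For *single multicast* we achieve the ratio

$$\rho(\beta)=80\left(\lceil\log_2(\beta+1)\rceil+3\right) \tag{1}$$

in time polynomial for each fixed $\beta$, with a degree that does not depend on $\beta$ (Theorem 1). Two lower bounds show that the logarithmic ratio and the doubly exponential dependence of the time on $\beta$ are both necessary (Theorem 2).

For *multiple multicast* we achieve a total cost within $O(\log\beta)$ of the best legal routing. The load on each arc is at most $O(\log\beta)$ times its capacity, plus a logarithmic term (Theorem 3).

The algorithm alternates between two ways of serving receivers. Where the optimal tree branches heavily, it pays to buy small trees greedily, as in [12, 13]. Long trunks, however, are shared by receivers on many distance scales, and a greedy rule may pay for them once per scale. These are left to a linear program (**LP**) with penalties, rounded by a threshold as in [14]. The new ingredients are a system of movable tokens, which lets the two mechanisms be combined without creating loops, and Lemma 3, which shows that the LP is cheap whenever the greedy rule is stuck.

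Section 2 fixes notation and reduces the optimal tree to small pieces. Sections 3 and 4 describe and evaluate the algorithms for the two problem types, and Section 5 is a summary. Appendix A gives the search for small trees. The lower bounds are proved in Appendices B and C.

## 2 Problem Discussion

### 2.1 Networks

A *network* is a connected graph with $N$ nodes and $L$ links. Each link consists of two opposite arcs. The arc $(ij)$ has a positive rational cost $d_{ij}$ and a positive integer capacity $C_{ij}$. The length of the input is denoted by $|I|$.

Let $\beta\ge1$ be an integer. The costs have *asymmetry at most* $\beta$ if $d_{ij}\le\beta d_{ji}$ for all arcs, and likewise for the capacities. For an arc set $T$, its cost and its reverse cost are

$$d(T)=\sum_{(ij)\in T}d_{ij},\qquad \bar d(T)=\sum_{(ij)\in T}d_{ji}.$$

We write $D(u,v)$ for the cost of a shortest path from $u$ to $v$. We write $\mathrm{St}(u,Y)$ for the least cost of a directed tree that is rooted at $u$ and contains the node set $Y$. Any arc set in which $u$ reaches all of $Y$ costs at least $\mathrm{St}(u,Y)$.

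### 2.2 Problem Types

In a *single multicast* problem, a sender $t_0$ and $B\ge1$ receivers are given. Together they form the set $X$ of *terminals*. A multicast tree (**MT**) is a directed tree rooted at $t_0$ that contains $X$. The optimum is $\mathrm{OPT}=\mathrm{St}(t_0,X)$.

In a *multiple multicast* problem, an MT is to be chosen for each of $R$ requests. The *load* of an arc is the number of MTs using it. A routing is *legal* if no load exceeds the capacity, and $\mathrm{OPT}$ is then the least total cost of a legal routing.

### 2.3 Problem Reduction

Consider a single multicast with cost asymmetry at most $\beta$, and put $h=\beta+1$. The first lemma adapts the decomposition of Borchers and Du [15] to asymmetric costs. It is used only in the analysis.

**Lemma 1.** *There is a directed spanning tree $A$ on $X$, rooted at $t_0$, whose arcs (ordered pairs of terminals) can be partitioned into groups as follows. The arcs of a group $g$ have a common tail $u_g$ and a set $Y_g$ of at most $2^h$ heads. The numbers $c_g=\mathrm{St}(u_g,Y_g)$ satisfy $\sum_gc_g\le2\,\mathrm{OPT}$.*

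*Proof.* Take an optimal MT and attach to each terminal a leaf copy of itself at zero cost. Split nodes with more than two children into copies joined at zero cost, and suppress nodes with one child. This gives a full binary tree of cost $\mathrm{OPT}$, whose root is a copy of $t_0$ and whose leaves are the terminals. Each edge represents a possibly empty path of the network, so it can be traversed upwards at no more than $\beta$ times its cost.

For an inner node $z$, let $P(z)$ be the path that goes to the right child of $z$ and then follows left children down to a leaf $\lambda(z)$. These paths are edge-disjoint. Hence, for some residue class of depths modulo $h$, the paths $P(z)$ with $z$ in that class cost at most $\mathrm{OPT}/h$ in total. Mark the inner nodes of this class, and also the root. For the root and for the leaves, let $P(z)$ be empty and let $\lambda(z)$ be the terminal that $z$ represents.

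The *block* of a marked node $z$ extends from $z$ down to the first marked nodes or leaves, which we call its *ends*. A block has at most $2^h$ ends, and the blocks partition the edges. From $\lambda(z)$ we can reach $\lambda(z')$ for every end $z'$, by going up $P(z)$, down the block, and down the paths $P(z')$. Summed over all blocks, this costs at most

$$\mathrm{OPT}+(\beta+1)\,\mathrm{OPT}/h=2\,\mathrm{OPT}.$$

By induction on depth, the pairs $(\lambda(z),\lambda(z'))$ connect $t_0$ to every terminal. Choose a spanning tree $A$ among them, and group its arcs by block. ∎

### 2.4 Ordering the Receivers

The function $\sigma(u,v)=\max\{D(u,v),D(v,u)\}$ is a metric, and $\sigma(i,j)\le\beta d_{ij}$ for every arc. We order the receivers farthest first [16]. For $i=1,\dots,B$, let $t_i$ be a receiver of largest $\sigma$-distance from $\{t_0,\dots,t_{i-1}\}$, and let $r_i$ be that distance. Then $r_1\ge\dots\ge r_B$, and

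$$\text{for all } v\in X \text{ and } i\ge1 \text{ there is } j<i \text{ with } D(t_j,v)\le r_i. \tag{2}$$

For a nonempty set $J\subseteq\{1,\dots,B\}$, put

$$r(J)=\sum_{i\in J}r_i,\qquad r^-(J)=r(J)-r_{\min J},$$

and let $r(\emptyset)=0$. The next bound is a standard tour argument.

**Lemma 2.** *If a directed tree $T$ contains $t_i$ for all $i\in J$, then $r^-(J)\le2\beta\,d(T)\ln|J|$.*

*Proof.* Let $J=\{i_1<i_2<\cdots\}$ and $k\ge2$. The terminals $t_{i_1},\dots,t_{i_k}$ have pairwise $\sigma$-distance at least $r_{i_k}$. Walking around $T$ and taking shortcuts gives a closed tour through them of $\sigma$-length at most $2\beta d(T)$. Thus $r_{i_k}\le2\beta d(T)/k$. Sum over $k=2,\dots,|J|$. ∎

## 3 Single Multicast

### 3.1 The Token Approach to Single Multicast: TSM

Set

$$m=\lceil\log_2h\rceil+2,\qquad K=2^h4^m=O(\beta^22^\beta).$$

There is one *token* for each $i=1,\dots,B$. It has the fixed weight $r_i$ and a *position* $v_i\in X$, initially $t_i$. Token $i$ stands for the task of reaching $v_i$ from one of $t_0,\dots,t_{i-1}$. By (2), this can be done at cost $r_i$ wherever the token is. The set of *open* tokens is called $U$, and at first all tokens are open.

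Let $u\in X$ and $J\subseteq U$, with $2\le|J|\le K$. The pair $(u,J)$ is *profitable at price* $p$ if

$$\mathrm{St}\big(u,\{v_i:i\in J\}\big)<p\,r^-(J). \tag{3}$$

Once such a tree is bought, reaching $u$ is enough to serve all of $J$.

The LP has a variable $x_{uv}\ge0$ for each ordered pair of distinct terminals, and a variable $z_i\ge0$ for each open token. Let $x^{\rm in}(S)$ be the sum of $x_{uv}$ over $u\notin S$, $v\in S$. The program $\mathrm{LP}(p)$ is

$$\begin{aligned}
&\text{minimize}&&\sum_{u,v}D(u,v)\,x_{uv}+p\sum_{i\in U}r_iz_i\\
&\text{subject to}&&x^{\rm in}(S)+z_i\ge1\quad\text{for } i\in U,\ \ v_i\in S\subseteq X\setminus\{t_0,\dots,t_{i-1}\}.
\end{aligned} \tag{4}$$

The constraints for token $i$ say that the capacities $x$ admit a flow of $1-z_i$ from the earlier terminals to $v_i$. So (4) has a flow formulation of polynomial size.

The algorithm, called **TSM** (Token Single Multicast), is the following.

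1. For $p=4^{-m},4^{-m+1},\dots,1$, carry out one *stage*:
   - **(a)** While some pair $(u,J)$ is profitable at price $p$, buy a tree witnessing (3) and declare the pairs $(u,v_i)$, $i\in J$, *free*. Then move token $\min J$ to $u$, and close the other tokens of $J$.
   - **(b)** Solve $\mathrm{LP}(p)$, and close every token with $z_i\le4/5$.
2. For each token $i$ that is still open, choose $j<i$ as in (2) for $v=v_i$. Buy a shortest path from $t_j$ to $v_i$, and declare $(t_j,v_i)$ free.
3. Compute a minimum directed spanning tree on $X$ rooted at $t_0$, where free pairs cost $0$ and other pairs cost $D(u,v)$. Buy a shortest path for each of its pairs that is not free.
4. Return an MT contained in the set of bought arcs.

Every free pair is joined by a bought path, so the last step is possible.

### 3.2 Evaluation of TSM

The main step is to bound the LP when no purchase is available. The bound holds for arbitrary positions of the tokens.

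**Lemma 3.** *Let $p\in\{4^{-m},\dots,1\}$. If no pair is profitable at price $p$, then the value of $\mathrm{LP}(p)$ is at most $16\,\mathrm{OPT}$.*

*Proof.* Take $A$ and its groups from Lemma 1, and let $c=\sum_gc_g$. Define the *key* of a terminal as the smallest index of an open token positioned in its subtree of $A$, or as $\infty$ if there is none.

In each group, order the arcs by increasing key of their heads. *Keep* the first and the second arc, and *cut* the others. The kept arcs divide $A$ into directed trees, called *pieces*. Each piece is rooted at $t_0$ or at the head of a cut arc, a *cut head* for short.

*A feasible solution.* Put $x=1$ on the kept arcs. An arc of group $g$ has $D$-cost at most $c_g$, so this costs at most $2c$. It satisfies the constraints of all tokens in the piece of $t_0$.

For a cut head $v$, let $J_v$ consist of the $1/p$ open tokens of smallest index in its piece, or of all of them if there are fewer. Put $z_i=1$ for $i\in J_v$, at cost $p\,r(J_v)$.

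If the piece holds further open tokens, let $i$ be the smallest of their indices. The weights are nonincreasing, so $r_i\le p\,r(J_v)$. By (2) there is $j<i$ with $D(t_j,v)\le r_i$. Put $x=1$ on $(t_j,v)$, unless $t_j=v$. All the further tokens have indices above $j$, and their positions are now reached from $t_j$.

With all other variables zero, we have a feasible solution of cost at most

$$2c+2p\sum_{v}r(J_v), \tag{5}$$

where the sum is over the cut heads.

*Bounding the sum.* For a group $g$, let $J_g$ be the union of the sets $J_v$ over its cut heads, and suppose that $J_g\ne\emptyset$. Let $w$ be the head of the **second** arc of $g$, and let $i^*$ be its key. The heads of $g$ have disjoint subtrees and are ordered by key, so $i^*$ is smaller than every index in $J_g$. The set $J=J_g\cup\{i^*\}$ therefore satisfies

$$r^-(J)=r(J_g),\qquad 2\le|J|\le(2^h-2)/p+1\le K.$$

Let $P_g$ be the path in $A$ from $w$ to $v_{i^*}$. All its nodes have key $i^*$, so each of its arcs is the first arc of its own group. If we walk towards the root from an arc of $P_g$, the earliest arc met that is not first in its group is the second arc of $g$. Hence the paths $P_g$ of different groups are arc-disjoint.

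From $u_g$ we can reach the positions of all tokens in $J$ by using, at cost $c_{g'}$ each, the trees of the following groups $g'$:

- the group $g$ itself;
- the groups whose tails lie in pieces rooted at cut heads of $g$;
- the groups whose first arcs lie on $P_g$.

Since $(u_g,J)$ is not profitable, $p\,r(J_g)$ is at most the sum of these costs. As $g$ varies, a fixed group $g'$ occurs at most once in each of the three roles. Thus

$$p\sum_vr(J_v)=p\sum_gr(J_g)\le3c,$$

and (5) is at most $8c\le16\,\mathrm{OPT}$. ∎

Write the optimal value found in stage $p$ as $a_p+b_p$, where $a_p$ is the cost of its $x$-part $x^{(p)}$ and $b_p$ is the cost of its $z$-part.

**Lemma 4.** *The paths bought in step 3 cost at most $5\sum_pa_p$.*

*Proof.* We use Edmonds' theorem [17]. For nonnegative costs, a minimum directed spanning tree rooted at $t_0$ costs no more than any vector $x\ge0$ with $x^{\rm in}(S)\ge1$ for all nonempty $S\subseteq X\setminus\{t_0\}$.

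Let $x$ be $5\sum_px^{(p)}$ plus the indicator vector of the free pairs. Its cost in step 3 is at most $5\sum_pa_p$, so it remains to check the constraints.

Given $S$, let $i$ be the smallest index of a token that has ever been positioned in $S$. There is such a token, because every receiver is an initial position. For the same reason, none of $t_0,\dots,t_{i-1}$ lies in $S$.

If the final position of token $i$ is outside $S$, then some move took it out of $S$. The pair from its new position to its old one is free and enters $S$.

Otherwise its final position $v_i$ lies in $S$, and there are three cases.

- The token was closed in step 1(a), by a pair $(u,J)$. Then $u$ became the position of token $\min J<i$. So $u\notin S$, and the free pair $(u,v_i)$ enters $S$.
- The token was closed in step 1(b) of stage $p$. Then (4) shows that $x^{(p)}$ puts at least $1/5$ on the pairs entering $S$.
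- The token was open in step 2. Then the free pair $(t_j,v_i)$, with $j<i$, enters $S$.

In every case $x^{\rm in}(S)\ge1$. ∎

**Theorem 1.** *If the costs have asymmetry at most $\beta$, then TSM returns an MT of cost at most $\rho(\beta)\,\mathrm{OPT}$. It is deterministic and runs in time $2^{O(\beta^22^\beta)}|I|^{O(1)}$.*

*Proof.* Since $m\le h+1$ and $h\ge2$, we have $\ln K\le h+2m\le4h$. Hence $2\beta\ln K\le8h^2\le4^m$. By Lemma 2, no pair is profitable at the start, and the first stage buys nothing.

Every token left open after stage $p$ has $z_i>4/5$. At that moment, therefore,

$$r(U)\le\frac{5b_p}{4p}.$$

A purchase in the next stage costs less than $4p$ times the weight of the tokens it closes. So that stage spends at most $5b_p$. After the last stage, step 2 spends at most $r(U)\le5b_1$.

By Lemmas 3 and 4, the total cost is at most

$$5\sum_p(a_p+b_p)\le80(m+1)\,\mathrm{OPT}=\rho(\beta)\,\mathrm{OPT}.$$

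Each purchase in step 1(a) closes a token, so there are at most $B+m+1$ searches for a profitable pair. Each takes time $2^{O(K)}|I|^{O(1)}$, as shown in Appendix A. The remaining steps take polynomial time. ∎

A few very asymmetric links do little harm, since only the reverse cost of a good tree matters.

**Corollary 1.** *For arbitrary positive costs and any integer $b\ge1$, one can find in time $2^{O(b^22^b)}|I|^{O(1)}$ an MT $T$ such that, for every MT $T'$,*

$$d(T)\le\rho(b)\big(d(T')+\bar d(T')/b\big). \tag{6}$$

*Proof.* The costs $d'_{ij}=d_{ij}+d_{ji}/b$ satisfy $d_{ij}\le d'_{ij}\le b\,d'_{ji}$. Apply Theorem 1 to them. ∎

The choice $b=\min\{\beta,\lceil\frac12\log_2\log_2N\rceil\}$ makes the time polynomial for all $\beta$ at once. For large $N$ the ratio is then

$$O\!\left(\log(\beta+1)+\beta\,\frac{\log\log\log N}{\log\log N}\right).$$

For comparison, the Directed Spanning Tree Heuristic used as a benchmark in [1] can lose a factor $\beta/2$. Take $\beta\ge2$ receivers, and link each to the sender and to a hub that is itself linked to the sender. Let the arcs from the hub to the receivers cost $1/\beta$, and all other arcs cost $1$. The heuristic connects every receiver directly, at total cost $\beta$, while the tree through the hub costs $2$.

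The next theorem gives the limits on any algorithm.

**Theorem 2.**

*(a) There is a constant $c_0$ such that, for every sufficiently large fixed $\beta$, it is NP-hard to approximate single multicast with asymmetry at most $\beta$ within $\ln\beta-c_0\ln\ln\beta$.*

*(b) There is a constant $\delta>0$ with the following property. If an algorithm attains the ratio $O(\beta^\delta)$ in time $2^{2^{\beta^\delta}}|I|^{O(1)}$ for all $\beta$, then 3-SAT on formulas of size $n$ can be solved in time $2^{n^{o(1)}}$.*

The conclusion of (b) would refute the hypothesis used in [5, 6], that 3-SAT has no $2^{O(n^{1-\epsilon})}$-time algorithm for any $\epsilon>0$. By Theorems 1 and 2(a), the best ratio attainable in polynomial time for fixed $\beta$ is $\Theta(\log\beta)$, unless P = NP.

## 4 Multiple Multicast

The requests are coupled through arc prices that grow exponentially with the load [18], and the result is rounded by conditional expectations [19]. Both techniques are standard. The prices can become arbitrarily asymmetric, so we rely on (6) rather than on Theorem 1.

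### 4.1 The Token Approach to Multiple Multicast: TMM

Assume that both costs and capacities have asymmetry at most $\beta$, and write $\rho=\rho(\beta)$. Arcs are denoted by $e$. Replace each $C_e$ by $\min\{C_e,R\}$, which preserves both legality and the asymmetry bound.

The algorithm **TMM** tries the values $Z=2^k\min_ed_e$ for $k=0,1,\dots$, until one is not rejected. For each $Z$ it starts from weights $w_e=1$ and performs $M=R\lceil\log_2(2L)\rceil$ *rounds* of the following form.

1. Set $q_e=w_e/\sum_fw_f$ and $y_e=d_e/Z+q_e/C_e$.
2. Route each request by Corollary 1, with costs $y$ and $b=\beta$. Let $\ell_e$ be the resulting loads.
3. If $\sum_ey_e\ell_e>4\rho$, reject $Z$. Otherwise multiply each $w_e$ by $1+\ell_e/(RC_e)$.

It remains to select one of the $M$ trees of each request. For a selection with loads $\ell_e$, define

$$\Phi=\frac{1}{4\rho Z}\sum_ed_e\ell_e+\frac1{2L}\sum_e2^{\,\ell_e-9\rho C_e}. \tag{7}$$

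The requests are fixed one at a time. Each choice minimizes the expectation of $\Phi$ when the remaining requests choose independently and uniformly.

### 4.2 Evaluation of TMM

**Theorem 3.** *Suppose that costs and capacities have asymmetry at most $\beta$, and that a legal routing exists. Then TMM runs in deterministic time $2^{O(\beta^22^\beta)}|I|^{O(1)}$. Its routing costs at most $16\rho\,\mathrm{OPT}$, and the load on each arc $e$ is at most $9\rho\,C_e+\log_2(4L)$.*

*Proof.* Let $T_1^*,\dots,T_R^*$ be an optimal legal routing, and suppose that $Z\ge\mathrm{OPT}$. Legality and $\sum_eq_e=1$ give $\sum_jy(T_j^*)\le2$. Together with the two asymmetry bounds they also give $\sum_j\bar y(T_j^*)\le2\beta$. By (6), every round has $\sum_ey_e\ell_e\le4\rho$. So no $Z\ge\mathrm{OPT}$ is rejected, and the accepted value satisfies $Z\le2\,\mathrm{OPT}$.

For that value, each round has cost at most $4\rho Z$. Each round also multiplies $\sum_ew_e$ by

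$$1+\frac1R\sum_e\frac{q_e\ell_e}{C_e}\le\exp(4\rho/R).$$

Let $\mu_e$ be the average load on $e$ over the rounds. Since $1+s\ge2^s$ on $[0,1]$, the final weights satisfy

$$2^{M\mu_e/(RC_e)}\le w_e\le2L\exp(4\rho M/R).$$

Hence $\mu_e/C_e\le1+4\rho/\ln2\le6\rho$.

Now let the requests choose independently and uniformly, and let $\pi_{je}$ be the probability that request $j$ uses $e$. Then

$$\mathbb E\,2^{\ell_e}=\prod_j(1+\pi_{je})\le\exp(\mu_e)\le2^{9\rho C_e},$$

so $\mathbb E\,\Phi\le2$. The same product formula gives the conditional expectations exactly in polynomial time. The final selection has $\Phi\le2$, and both bounds follow from (7). All numbers used have polynomial length. ∎

## 5 Summary

For the asymmetric networks considered in [1], the approximability of single multicast grows as $\log\beta$, where the earlier guarantees grew as $\beta$. The ratio does not depend on the size of the network or on the number of receivers. Under a weak hypothesis on 3-SAT, the time needed to attain it is doubly exponential in a power of $\beta$.

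These are worst-case results, and no experiments are reported. The constant in (1) has not been optimized, and it improves on the linear bounds only when $\beta$ is of order $10^3$ or more. Unlike the Potts algorithms, TSM is not fully local: its tree search uses BF updates between neighbours, but the ordering and the LP use global information. TMM may exceed the capacities, within the bound of Theorem 3.

It remains open whether the ratio $(1+o(1))\ln\beta$ can be attained.

## Appendix A. TSM – Algorithmic Details

A profitable pair is found by combining colour coding [20] with the Dreyfus–Wagner recursion [21].

Try each $i_0\in U$ as the value of $\min J$. Give token $i_0$ colour $0$ and prize $0$. Give each open token $i>i_0$ the prize $p\,r_i$ and a colour in $\{1,\dots,K-1\}$. By [22], one can construct in time $2^{O(K)}|I|^{O(1)}$ a family of colourings such that every set of at most $K-1$ tokens gets distinct colours in at least one of them. Try every colouring in the family.

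Let $u$ be a node and $\Gamma$ a nonempty set of colours. Define $E_u(\Gamma)$ as the minimum of $\mathrm{St}(u,\{v_i:i\in J\})$ minus the total prize of $J$, over the sets $J$ that consist of one token of each colour in $\Gamma$. We compute these values in order of increasing $|\Gamma|$.

For a single colour, initialize $E_u(\Gamma)$ to minus the largest prize of a token of that colour at $u$, or to $+\infty$ if there is none. For larger $\Gamma$, initialize it to

$$\min_{\emptyset\ne\Gamma'\subsetneq\Gamma}\big(E_u(\Gamma')+E_u(\Gamma\setminus\Gamma')\big).$$

Then perform $N$ sweeps of the BF update

$$E_u(\Gamma)\to\min\Big\{E_u(\Gamma),\ \min_j\big(d_{uj}+E_j(\Gamma)\big)\Big\}.$$

An optimal tree follows a path to the first node that holds a chosen token or branches. At that node either one token remains or the colours split into two parts, so the computed value is at most the true one. Conversely, each computed value comes from an arc set that reaches tokens of distinct colours, so no prize is counted twice.

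A profitable pair exists exactly when some trial gives $E_u(\Gamma)<0$ with $u\in X$ and $0\in\Gamma$. Its tree is recovered by backtracking. Each trial takes time $3^K|I|^{O(1)}$.

## Appendix B. The Lower Bound on the Ratio

Trevisan [23] proved that, for large fixed $\Delta$, set cover with sets of size at most $\Delta$ is NP-hard to approximate within $\ln\Delta-O(\ln\ln\Delta)$. Take $\Delta=\lfloor\beta/\ln\beta\rfloor$.

Create a receiver for each element and a node for each set. Link each set to the sender and to its elements. An arc from a set to an element costs $1/\beta$, and every other arc costs $1$. The asymmetry is $\beta$.

A cover by $k$ sets implies $B\le\Delta k$, and gives an MT of cost at most $k(1+\Delta/\beta)$. Conversely, the set nodes of an MT form a cover, and each is entered by an arc of cost $1$. So a ratio $\alpha$ for multicast gives the ratio $\alpha(1+1/\ln\beta)$ for set cover. Since $\ln\Delta=\ln\beta-O(\ln\ln\beta)$, Theorem 2(a) follows. ∎

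## Appendix C. The Lower Bound on the Running Time

We use the recursive composition of label cover due to Halperin and Krauthgamer [24], with a set cover gadget of the Lund–Yannakakis type [25]. The addition needed here is to balance the tree so that reverse arcs of moderate cost are useless. We give the whole argument.

**Label cover.** The PCP theorem and parallel repetition give the following [26, 27]. From a 3-SAT formula of size $n$ and an integer $k\ge1$, one can construct in time $n^{O(k)}$:

- a bipartite graph $(V_1,V_2,E)$ that is regular on each side;
- label sets $\Sigma_1,\Sigma_2$ of size $2^{O(k)}$;
- a map $\pi_e:\Sigma_1\to\Sigma_2$ for each edge $e$.

A labelling *satisfies* $e$ if $\pi_e$ maps the label of its end in $V_1$ to the label of its end in $V_2$. If the formula is satisfiable, some labelling satisfies all edges. Otherwise every labelling satisfies at most a fraction $2^{-\Omega(k)}$.

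Put $H=\lceil\log_2n\rceil$, and choose $k=O(\log H)$ so that this fraction is at most $1/(2H^5)$.

**The network.** The receivers are all sequences $((e_1,\xi_1),\dots,(e_H,\xi_H))$ with $e_i\in E$ and $\xi_i\in\{0,1\}^{\Sigma_2}$. A vertex $w$ with label $a$ *covers* $(e,\xi)$ if $w$ is an end of $e$, and either $w\in V_1$ and $\xi(\pi_e(a))=1$, or $w\in V_2$ and $\xi(a)=0$.

For $0\le i\le H$, a *level-$i$ node* is a sequence of $i$ triples $(w_j,a_j,e_j)$, where $w_j$ is an end of $e_j$ and $a_j$ is a label for $w_j$. The sender is the empty sequence. Such a node *matches* a receiver if their first $i$ edges agree and $(w_j,a_j)$ covers $(e_j,\xi_j)$ for all $j\le i$. Its *mass* is $\mu=(2|E|)^{-i}$, which is the fraction of receivers it matches.

To *split* a node into given nodes means to put below it a binary tree with those nodes as leaves, halving as evenly as possible. The mass is shared in proportion to the number of leaves, and a split into one node is a single arc. The *forward arcs* below a level-$(i-1)$ node $v$ are built as follows.

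1. Give $v$ two children of mass $\mu(v)$, one for each side of the graph.
2. Split the child for side $V_j$ into nodes $(v,w)$, $w\in V_j$.
3. Give $(v,w)$ one child $(v,w,a)$ for each label $a$, with half its mass. These are the *label nodes*.
4. Split $(v,w,a)$ into the level-$i$ nodes $(v,w,a,e)$, where $e$ runs over the edges at $w$.

Finally, split each level-$H$ node into the receivers it matches. By regularity the masses are consistent, and each receiver has mass $1/B$. A child has at least one third of the mass of its parent. A node $u$ reaches at most a fraction $\mu(u)$ of the receivers by forward arcs.

Let $\Lambda\ge H$ be the largest number of arcs on a forward path. Then $\Lambda=O(H(\log|E|+|\Sigma_2|))=H^{O(1)}$, and the network can be built in time $2^{H^{O(1)}}$.

A forward arc into $u$ costs $\mu(u)/H$ if $u$ is a label node, and $\mu(u)/\Lambda$ otherwise. A reverse arc into $u$ costs $H\mu(u)$. The asymmetry is therefore at most $\beta=3H\Lambda=H^{O(1)}$.

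**Satisfiable formulas.** Retain the forward paths that use only the labels of a satisfying labelling. Each $(e,\xi)$ is covered by exactly one labelled end of $e$, so these paths form an MT.

At each level the retained label nodes have total mass $1$. The arcs into label nodes thus cost $1$ in all. Each retained node $u$ has at least a fraction $\mu(u)/2$ of the receivers below it in the MT. The masses of the retained nodes other than the sender therefore sum to at most $2\Lambda$. Hence $\mathrm{OPT}\le3$.

**Unsatisfiable formulas.** Let $T$ be an MT of cost $\gamma$. We show that $\gamma\ge H/22$.

Suppose that the path to a receiver uses a reverse arc, the last of which enters $u$. Then the receiver is reached from $u$ by forward arcs. As that arc costs $H\mu(u)$, all such receivers together form a fraction of at most $\gamma/H$.

Let $F$ be the tree of those level nodes whose label-node ancestors are all entered in $T$ by forward arcs. Let $m_i$ be the total mass of its level-$i$ nodes. The cost of the arcs into label nodes gives

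$$\sum_{i=1}^Hm_i\le\gamma H. \tag{8}$$

Choose a receiver uniformly at random, and let $A_i$ be the set of level-$i$ nodes of $F$ that match it. If the receiver is reached by a forward path, then $A_H\neq\emptyset$. Thus

$$1\le\gamma/H+\Pr[A_H\ne\emptyset]. \tag{9}$$

*Conflicts.* The *candidates* at step $i$ are the children in $F$ of nodes of $A_{i-1}$ whose last edge is $e_i$. Their expected number is $2m_i$. A candidate belongs to $A_i$ exactly when one specified bit of $\xi_i$ has a specified value. There is a *conflict* at step $i$ if two candidates require opposite values of the same bit.

Condition on the first $i-1$ coordinates of the receiver. For each vertex $w$, list the labels $a$ such that $(v,w,a,e)\in F$ for some $v\in A_{i-1}$. By the definition of $F$, this list does not depend on the edge $e$ at $w$. A conflict means that the lists at the two ends of $e_i$ contain a satisfying pair. If there are at most $H^2$ candidates, both lists have at most $H^2$ entries.

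Choosing a random label from each nonempty list satisfies such an edge with probability at least $H^{-4}$. So a conflict with at most $H^2$ candidates has probability at most $H^4/(2H^5)$. Markov's inequality and (8) now give

$$\sum_{i=1}^H\Pr[\text{conflict at step } i]\le\sum_{i=1}^H\Big(\frac1{2H}+\frac{2m_i}{H^2}\Big)\le\frac12+\frac{2\gamma}H. \tag{10}$$

*Comparison with independent bits.* Condition on $\mathbf e=(e_1,\dots,e_H)$, and let $F_{\mathbf e}$ be the subtree of $F$ whose edges agree with $\mathbf e$. On this subtree put $q(v)=0$ at level $H$, and otherwise

$$q(v)=\prod_{v'\text{ child of }v}\frac{1+q(v')}2 .$$

Empty products equal $1$. Let $Q_i=\prod_{v\in A_i}q(v)$. Then $Q_0=q(t_0)$, and $Q_H$ is the indicator of $A_H=\emptyset$.

Fix also $\xi_1,\dots,\xi_{i-1}$, and suppose there is no conflict at step $i$. The expectation of $Q_i$ is then a product over the bits of $\xi_i$. Each bit contributes $\frac12(1+\prod q(v'))$, the inner product being over the candidates that depend on it. For $s,s'\in[0,1]$ we have

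$$\frac{1+ss'}2\ge\frac{1+s}2\cdot\frac{1+s'}2,$$

so this expectation is at least $Q_{i-1}$. Since $0\le Q_i\le1$, summing over the steps gives

$$\Pr[A_H\ne\emptyset\mid\mathbf e]\le1-q(t_0)+\sum_{i=1}^H\Pr[\text{conflict at step } i\mid\mathbf e]. \tag{11}$$

*Survival with independent bits.* The following estimate is a form of Lyons' bound for percolation on trees [28], which we prove directly. For $0\le\eta<1$ and $0<q\le1$, write

$$\frac{1+q}2=\frac{1+\eta}2\cdot\frac1{1+\eta}+\frac{1-\eta}2\cdot\frac q{1-\eta}.$$

Concavity of the logarithm and $\ln(1\pm\eta)\le\pm\eta$ give

$$-\ln\frac{1+q}2\le\frac{1-\eta}2(-\ln q)+\eta^2. \tag{12}$$

For $\eta=1$ this holds with the first term omitted, even when $q=0$.

Let $n_i$ be $2^{-i}$ times the number of level-$i$ nodes of $F_{\mathbf e}$. For $i<H$, let $\Psi_i$ be $2^{-i}$ times the sum of $-\ln q(v)$ over these nodes. By (12),

$$\Psi_{i-1}\le(1-\eta)\Psi_i+2\eta^2n_i.$$

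With $j=H-i+1$ and $\eta=2/(j+1)$, this implies

$$j(j+1)\Psi_{i-1}\le(j-1)j\,\Psi_i+8n_i,$$

where the term with $\Psi_i$ is absent for $i=H$. These inequalities telescope to

$$1-q(t_0)\le\Psi_0\le\frac8{H^2}\sum_{i=1}^Hn_i .$$

The average of $n_i$ over $\mathbf e$ is $m_i$. By (8), the average of $1-q(t_0)$ is at most $8\gamma/H$. Combining this with (9), (10) and (11), we get $1\le\frac12+11\gamma/H$. Hence $\gamma\ge H/22$.

**Conclusion.** Choose a constant $\kappa$ with $\beta\le H^\kappa$ for all large $n$, and put $\delta=1/(2\kappa)$. Then $\beta^\delta\le\sqrt H$. For large $n$, an algorithm with ratio $O(\beta^\delta)$ distinguishes $\mathrm{OPT}\le3$ from $\mathrm{OPT}\ge H/22$. With the running time assumed in Theorem 2(b), it decides the formula in time

$$2^{2^{\sqrt H}}\,2^{H^{O(1)}}=2^{n^{o(1)}}.\qquad∎$$
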